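\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\allowdisplaybreaks

\begin{document}

\title[The Golod--Shafarevich bound in higher degree]
{Sharpness up to one relation of the Golod--Shafarevich bound in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Golod--Shafarevich theorem shows that an associative algebra with $n$ generators
and at most $d = (N{-}1)^{N-1} n^N / N^N$ relations of degree $N$ is infinite dimensional.
Anick asked whether the theorem has a converse.
We consider relations of any degree $N \ge 3$ in the borderline case where $d$ is an integer.
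Over any infinite field, and for all sufficiently large such $n$,
we construct a finite dimensional algebra with $d+2$ relations.
The last two relations may be taken of arbitrarily high degree.
For cubic relations the result holds for every multiple of 3 from $n = 12$ onward.
The proof combines parking functions, a Rees algebra twisted by projective transformations,
and a deformation carried out one degree at a time.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}


\section{Introduction}


\subsection{Anick's problem}

Let $A$ be an associative algebra with $n$ generators of degree 1
and homogeneous relations of degrees $k_1, k_2, \dots \ge 2$.
The theorem of Golod \& Shafarevich \cite{GS} and Vinberg \cite{Vinberg}
states that $A$ is infinite dimensional if
\[
1 - nt + t^{k_1} + t^{k_2} + \cdots \le 0 \quad \text{for some } t > 0;
\]
see Ershov \cite[\S2]{Ershov}.
Anick \cite{Anick1987} asked whether the converse is true:
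if this numerical condition fails, can relations of the given degrees be chosen
so that $A$ is finite dimensional?
For this formulation see Smoktunowicz \cite{Smoktunowicz}.
A positive answer would mean that no better criterion can be obtained by counting relations.


\subsection{Basic definitions}

We fix an infinite field $\mathbb{F}$ of any characteristic.
We write $\rho_N(n)$ for the least number of homogeneous relations of degree $N$
which define a finite dimensional quotient of the free algebra on $n$ generators over $\mathbb{F}$.
Setting a generator to 0 shows that $\rho_N(n)$ is nondecreasing in $n$.
The polynomial $1 - nt + dt^N$ has a positive root if and only if $d$ is at most the \emph{threshold}
\[
d_N(n) = \frac{(N{-}1)^{N-1}}{N^N} \, n^N .
\]
Hence $\rho_N(n) > d_N(n)$.
The threshold is an integer if and only if $N$ divides $n$.

For an elementary upper bound, order the generators, and take as relations the monomials
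of degree $N$ in which no letter exceeds the first.
In a nonzero monomial, each letter other than the last $N{-}1$ is followed by a larger letter
within $N{-}1$ places, so nonzero monomials have bounded length. Therefore
\begin{equation}
\label{elementary}
\rho_N(n) \le 1^{N-1} + 2^{N-1} + \cdots + n^{N-1} .
\end{equation}

Work on Anick's problem has concentrated on $N = 2$, where the threshold is $n^2/4$.
Wisliceny \cite{Wisliceny} proved that $\rho_2(n) \le (n{+}1)^2/4$.
Iyudu \& Shkarin \cite{IS2012} improved this to $\lfloor (n^2{+}n)/4 \rfloor + 1$,
and showed that semigroup relations cannot do better.
For the related question of the minimal Hilbert series,
see Anick \cite{Anick1982,Anick1987} and Iyudu \& Shkarin \cite{IS2011}.
These upper bounds exceed the threshold by an amount which grows with $n$.
For $N \ge 3$ we know of no earlier construction which comes within a constant of the threshold.


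\subsection{Results of this paper}

Our main result is Theorem \ref{maintheorem}.
For every $N \ge 3$ and every sufficiently large multiple $n$ of $N$ we obtain
\[
d_N(n) + 1 \le \rho_N(n) \le d_N(n) + 2 .
\]
In fact $d_N(n)$ relations of degree $N$ and two relations of any degree $h \ge N$ are enough.
For example, 12 generators and 256 cubic relations always define an infinite dimensional algebra,
but for a suitable choice of these relations,
two more of arbitrarily high degree make it finite dimensional.
This answers Anick's question at every large integer threshold up to a single relation.
We do not decide whether that last relation can be saved,
and when $N$ does not divide $n$ we obtain only $\rho_N(n) = d_N(n) + O(n^{N-1})$.

We add auxiliary generators of degrees $2, \dots, N{-}1$ and equally many auxiliary relations.
We give weight 1 to $2n/N$ of the original generators and weight 0 to all the others.
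We then study the presentation with indeterminate coefficients by means of three different specializations.
The first shows that monomials of bounded weight span the algebra.
The other two control long monomials of weight at most 2.
Finally we deform the auxiliary relations so that they eliminate the auxiliary generators.
If this is done in order of increasing degree, then all long monomials of weight 0 vanish.


\section{Parking functions and admissible words}

We fix integers $h \ge N \ge 3$ and $m \ge 2$, and we set
\[
r = N-1, \qquad n = Nm, \qquad x = rm, \qquad q = (r{-}1)m .
\]
Thus $n = q + 2m$ and $d_N(n) = m x^r$.

\begin{definition}
Let $Z$ be an alphabet containing $m$ letters of each \emph{color} $1, \dots, r{-}1$.
Let $Y$ be a disjoint alphabet of $m$ letters, and let $X = Y \cup Z$, so that $|Z| = q$ and $|X| = x$.
A word is \emph{admissible} if it belongs to $Z^\ast$ and, for each $i$,
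at most $i$ of its letters have color $\le i$.
Let $C$ be the set of admissible words.
Let $U$ be the set of inadmissible words in $Z^\ast$ whose proper prefixes are admissible.
We write $c_i$ and $u_i$ for the numbers of words of length $i$ in $C$ and $U$,
and $\widetilde w$ for the reversal of $w$.
\end{definition}

The set $C$ is closed under taking factors and reversals.
If the colors are numbered backward, then the color sequences of admissible words of length $i \le r$
are the parking functions for $i$ cars and $r{-}1$ places.
There are $(r{-}i) r^{i-1}$ of these, by Konheim \& Weiss \cite{KW}.
In particular, no word of length $r$ is admissible.

\begin{lemma}
\label{counts}
We have $c_i = (1 - i/r) x^i$ for $0 \le i \le r$,
and $u_i = (i{-}1) m^2 x^{i-2}$ for $1 \le i \le r$. Moreover
\begin{align}
u_i - q u_{i-1} &= 2m u_{i-1} + m^2 c_{i-2} \qquad (2 \le i \le r), \label{count1} \\
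d_N(n) &= q u_r + 2m u_r + m^2 c_{r-1}, \label{count2} \\
1 &= u_1/q + u_2/q^2 + \cdots + u_r/q^r . \label{count3}
\end{align}
\end{lemma}

\begin{proof}
The formula for $c_i$ follows from the count of parking functions.
Appending a letter to an admissible word gives $u_i = q c_{i-1} - c_i$.
This yields the formula for $u_i$, and shows that \eqref{count3} telescopes.
Both sides of \eqref{count1} equal $(r{+}i{-}2) m^3 x^{i-3}$,
and both sides of \eqref{count2} equal $r^2 m^3 x^{r-2}$.
\end{proof}

\begin{definition}
For $w \in X^\ast$ let $\ell(w)$ be the largest number of disjoint inadmissible factors of $w$.
We set $\delta(w,w') = \ell(ww') - \ell(w) - \ell(w')$.
\end{definition}

\begin{lemma}
\label{ell}
We have $\delta(w,w') \in \{0,1\}$, and $\ell(wyw') = \ell(w) + 1 + \ell(w')$ for $y \in Y$.
Every $w \in Z^\ast$ is uniquely a product of words in $U$ followed by a word in $C$,
and the number of factors from $U$ is $\ell(w)$.
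In particular $\delta(u,w) = \delta(w,\widetilde u) = 0$ for $u \in U$ and $w \in Z^\ast$.
\end{lemma}

\begin{proof}
A cut destroys at most one member of a family of disjoint factors.
An inadmissible factor containing $y$ may be shortened to $y$.
The first member of a nonempty family of disjoint inadmissible factors
may be replaced by the shortest inadmissible prefix, and the factorization follows by induction.
Finally $\ell(\widetilde w) = \ell(w)$.
\end{proof}

\begin{example}
If $N = 3$ then $C$ consists of the empty word and the letters of $Z$.
The set $U$ consists of all words of length 2 in $Z^\ast$,
and $\ell(w) = \lfloor |w|/2 \rfloor$ for $w \in Z^\ast$.
\end{example}


\section{Twisted Rees algebras}
\label{rees}

The next algebra is the Rees algebra of the ideal of inadmissible words,
twisted in the manner of the homogeneous coordinate rings of Artin \& Van den Bergh \cite{AV}.
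We work over the field generated over $\mathbb{F}$ by indeterminates
$\pi$, $\alpha_a$ ($a \in X$) and $\beta_y$ ($y \in Y$).
Let $S_k$ be the space of forms of degree $k$ in $\zeta = (z,s)$.
To each letter we attach an invertible linear map:
\begin{alignat*}{2}
\gamma_a(z,s) &= ( \pi z + \alpha_a s, \; s ) &\qquad &(a \in Z), \\
\gamma_y(z,s) &= \big( \alpha_y (z - \beta_y s) + \pi^h s, \; z - \beta_y s \big) &\qquad &(y \in Y).
\end{alignat*}
We extend this notation to words by $\gamma_{ww'} = \gamma_{w'} \circ \gamma_w$.

\begin{definition}
Let $R = \bigoplus_{w \in X^\ast} R_w$, where $R_w = S_{\ell(w)} \, w$, with the product
\[
( p \, w ) ( p' \, w' ) = p \cdot \big( ( s^{\delta(w,w')} p' ) \circ \gamma_w \big) \, ww' .
\]
Let $R^0$ be the subalgebra $\bigoplus_{w \in Z^\ast} R_w$.
\end{definition}

To verify associativity for words $w, w', w''$ we need only compare the factors coming from $s$.
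If $w' \in Z^\ast$ then $s \circ \gamma_{ww'} = s \circ \gamma_w$, and the total exponents agree.
Otherwise Lemma \ref{ell} gives $\delta(ww',w'') = \delta(w',w'')$ and $\delta(w,w'w'') = \delta(w,w')$.

In $R^0$ we may set $s = 1$.
Then $R^0$ has the basis $z^i w$ for $w \in Z^\ast$ and $0 \le i \le \ell(w)$,
and the product is determined by $az = (\pi z + \alpha_a) a$ for $a \in Z$.

\begin{lemma}
\label{presentation}
The algebra $R^0$ has a presentation with generators $a \in Z$ and $zu$ for $u \in U$,
and one relation for each word $au$.
A presentation of $R$ is obtained by adding generators $zy$ and $sy$ for $y \in Y$,
and one relation for each word
\[
yu, \qquad \widetilde u y, \qquad y c y' \qquad\quad ( y, y' \in Y, \; u \in U, \; c \in C ).
\]
Each relation is homogeneous for the grading by $X^\ast$, with the indicated word as its degree.
\end{lemma}

\begin{proof}
Write $au = u'w$ with $u' \in U$. The corresponding relation is
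\[
a \cdot zu = \pi \, (zu') \cdot w + \alpha_a \, au ,
\]
where $w$ and $au$ on the right are products of letters.
A monomial in the generators of $R^0$ is a word in which some disjoint factors from $U$ are marked.
If a marked factor follows an unmarked letter,
then the relation moves the start of the mark to the left or removes the mark.
Hence every monomial with underlying word $w$ reduces to a combination of those in which
exactly the first $i$ factors of Lemma \ref{ell} are marked, for $0 \le i \le \ell(w)$.
Their images have degree $i$ in $z$ and form a basis of $R_w$.

Now let $w = w_0 y_1 w_1 \cdots y_k w_k$ with $w_i \in Z^\ast$ and $y_i \in Y$.
Before the new relations are imposed, the component of degree $w$ is
\[
R_{w_0} \otimes R_{y_1} \otimes R_{w_1} \otimes \cdots \otimes R_{w_k}
\;\cong\;
S_{\ell(w_0)} \otimes S_1 \otimes S_{\ell(w_1)} \otimes \cdots \otimes S_{\ell(w_k)} .
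\]
Here we compose each form with the map $\gamma$ of the preceding prefix,
so that the map to $R_w$ becomes ordinary multiplication of forms.
For each of the three kinds of words in the statement, this map is $S_1 \otimes S_1 \to S_2$,
and we take a generator of its kernel as the relation.
In general the displayed space is a quotient of $S_1^{\otimes \ell(w)}$.
Each $w_i$ is either admissible, or it begins with some $u$ and ends with some $\widetilde{u'}$.
So by Lemma \ref{ell} the relations impose symmetry in all the remaining pairs of adjacent tensor factors.
The quotient is $S_{\ell(w)}$.
\end{proof}

We next show that a single relation can be separated into its components.
Set $\kappa = x^h$ and $\lambda = 2\kappa + h$.
For a set $V$ of words of length $h$, and for $v \in V$, define
\[
f_V = \sum_{v \in V} s^{\ell(v)} v,
\qquad
\varphi_v(\zeta) = s(\zeta)^{h+1} \, s(\gamma_v \zeta)
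\prod_{v' \in V \setminus \{v\}} \det( \gamma_{v'} \zeta, \gamma_v \zeta ) .
\]
The form $\varphi_v$ has degree at most $\lambda$.

\begin{lemma}
\label{separation}
Let $w = w_1 v w_2$ with $v \in V$ and $\ell(w_1), \ell(w_2) \ge \kappa$.
If $p \in S_{\ell(w)}$ is divisible by $\varphi_v \circ \gamma_{w_1}$ then $pw \in R_{w_1} f_V R_{w_2}$.
\end{lemma}

\begin{proof}
We use coordinates $\zeta$ obtained by applying $\gamma_{w_1}$ to the original ones.
An element of $R_{w_1} \otimes R_{w_2}$ is then a form $\Phi(\zeta,\zeta')$ of bidegree $(\ell(w_1),\ell(w_2))$.
Inserting $f_V$ produces an element whose component at $w_1 v' w_2$ is
\[
\Phi(\zeta, \gamma_{v'} \zeta) \; s(\zeta)^{\ell(v') + \delta(w_1,v')} \;
s(\gamma_{v'} \zeta)^{\delta(w_1v',w_2)} .
\]
Take $\Phi = \Phi_0 \prod_{v' \ne v} \det( \gamma_{v'} \zeta, \zeta' )$.
Then only the component at $w$ survives.
As $\Phi_0$ varies, $\Phi_0(\zeta,\gamma_v \zeta)$ runs through all forms of its degree.
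\end{proof}

We locate the zeros of $\varphi_v$ by the ping-pong argument used for
nonarchimedean Schottky groups; see Mumford \cite{Mumford}.
Extend the $\pi$-adic absolute value to an algebraic closure of the base field.
On the projective line, with $s = 0$ at $\infty$, we have
\[
\gamma_a(z) = \alpha_a + \pi z \quad (a \in Z),
\qquad
\gamma_y(z) = \alpha_y + \frac{\pi^h}{z - \beta_y} \quad (y \in Y).
\]
Write $\Delta(b) = \{ z : |z - b| < 1 \}$.
Let $\Delta^+$ be the union of the discs $\Delta(\alpha_a)$ for $a \in X$.
Let $\Delta^-$ be the union of the discs $\Delta(\beta_y)$ and the set of \emph{finite} $z$ with $|z| > 1$.
All these pieces are disjoint.

\begin{lemma}
\label{pingpong}
If $\zeta \in \Delta^+$ or $\gamma_v \zeta \in \Delta^-$ then $\varphi_v(\zeta) \ne 0$.
\end{lemma}

\begin{proof}
For every $a \in X$ we have $\gamma_a(\Delta^+) \subseteq \Delta(\alpha_a)$
and $\gamma_a^{-1}(\Delta^-) \subseteq \Delta^-$.
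So in both cases neither $\zeta$ nor $\gamma_v \zeta$ is $\infty$.
It remains to show that $\gamma_{v'} \zeta \ne \gamma_v \zeta$ for $v' \ne v$.

If $\zeta \in \Delta^+$ then the disc containing $\gamma_v \zeta$ determines the last letter of $v$.
We cancel this letter and repeat.

For the second case fix $\eta \in \Delta^-$.
We show by induction on $k \le h$ that $\xi = \gamma_v^{-1} \eta$ determines $v$ among words of length $k$.
For $w \in Z^\ast$ of length $i$ we have $\gamma_w(z) = \pi^i z + b_w$,
where $b_w$ is a polynomial in $\pi$ of degree less than $i$ whose coefficients record the letters of $w$.
If $v \in Z^\ast$ and $k \ge 1$, then $\pi^k \xi = \eta - b_v$ has absolute value at least 1.
Otherwise $v = w y v_1$ with $y \in Y$ and $w \in Z^\ast$ of length $i < k$.
Since $\gamma_{v_1}^{-1} \eta \in \Delta^-$ and $\gamma_y^{-1}(z) = \beta_y + \pi^h/(z - \alpha_y)$, we get
\[
| \pi^i \xi - ( \beta_y - b_w ) | \le |\pi|^h,
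\qquad
| \beta_y - b_w | = 1 .
\]
Thus $|\xi|$ tells us which possibility occurs, and in the second it determines $i$.
In the first, $\xi$ determines $b_v$ and hence $v$.
In the second, it determines $\beta_y - b_w$ and hence $wy$;
we cancel this prefix and apply the induction hypothesis.
\end{proof}

\begin{proposition}
\label{tworelations}
Let $f$ and $f'$ be the elements $f_V$ for $V = Z^h$ and $V = X^h$.
\begin{enumerate}
\item[(i)]
The ideal of $R^0$ generated by $f$ contains $z^i w$ whenever $0 \le i \le \ell(w) - \lambda$.
\item[(ii)]
The ideal of $R$ generated by $f'$ contains $R_w$ whenever $w$ has more than $2\lambda$ letters from $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)
For $V = Z^h$ each determinant in $\varphi_v$ is a nonzero multiple of $s^2$,
so $\varphi_v \circ \gamma_{w_1}$ divides $s^\lambda$ for all $w_1 \in Z^\ast$.
If $\ell(w) \ge \lambda$, let $w_1$ be the product of the first $\kappa$ factors of Lemma \ref{ell}
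and let $v$ be the next $h$ letters. Then Lemma \ref{separation} applies.

(ii)
Write $w = w_1 v y v' w_2$, where $v$ and $v'$ have length $h$
and at least $\lambda$ letters from $Y$ lie on each side of $y \in Y$.
By Lemma \ref{separation} the ideal contains the multiples in $R_w$ of
$\varphi_v \circ \gamma_{w_1}$ and of $\varphi_{v'} \circ \gamma_{w_1 v y}$.
Let $\zeta$ be any point.
If $\gamma_{w_1 v} \zeta \in \Delta(\beta_y)$ then the first form is nonzero at $\zeta$ by Lemma \ref{pingpong}.
Otherwise $\gamma_{w_1 v y} \zeta \in \Delta^+$ and the second form is nonzero at $\zeta$.
Two coprime binary forms of degree at most $\lambda$ generate all forms of degree at least $2\lambda$,
and $\ell(w) > 2\lambda$.
\end{proof}


\section{Anick's problem in terms of linear algebra}

\begin{definition}
A \emph{type} is a finite list of generators of positive degree,
together with a finite list of relations, for each of which we prescribe a set of monomials of equal degree.
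The \emph{generic presentation} of this type gives these monomials independent indeterminate coefficients,
and is defined over the field of rational functions in them.
A \emph{specialization} assigns them values in some extension of the base field.
\end{definition}

A \emph{consequence} of a relation $\sigma$ is a product $w_1 \sigma w_2$ with monomials $w_1, w_2$.
The coefficient vectors of the consequences of degree $k$ are the rows of the \emph{matrix of consequences};
we take this term from Bremner \& Elgendy \cite{BE},
who study the rank of such a matrix as a function of the coefficients of an operator identity.
The next lemma is the usual semicontinuity property of generic algebras \cite{Anick1987}.

\begin{lemma}
\label{generic}
Suppose that the coefficients of a graded presentation are polynomials in some indeterminates.
If a set $W$ of monomials spans the component of degree $k$ for one value of the indeterminates,
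then it does so over the field of rational functions.
If some specialization of a type defines a finite dimensional algebra,
then so does some specialization with values in $\mathbb{F}$.
\end{lemma}

\begin{proof}
The set $W$ spans if and only if the columns of the matrix of consequences outside $W$ are independent.
This means that a certain minor is nonzero.
The algebra is finite dimensional if and only if it vanishes in sufficiently many consecutive degrees.
This involves finitely many minors, and $\mathbb{F}$ is infinite.
\end{proof}

\begin{definition}
For an integer $\nu \ge 0$ let $\mathcal{T}$ be the type in Table \ref{typeT}.
The \emph{weight} of a monomial is the number of its factors among $y_1, \dots, y_{2m}$.
Each relation may contain all monomials of the indicated degree and weight.
We fix a subset $Q'_i$ of $2m c_{i-2}$ relations in $Q_i$,
and we write $G$, $L$, $Q$, $Q'$ for the unions over $i$.
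\end{definition}

\begin{table}[ht]
$\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}c@{\qquad}c}
& \text{name} & \text{number} & \text{degree} & \text{weight} \\ \midrule
\text{Generators} & Z & q & 1 & 0 \\
& y_1, \dots, y_{2m} & 2m & 1 & 1 \\
& G_i \;\; (2 \le i \le r) & u_i - q u_{i-1} & i & 0 \\[6pt]
\text{Relations} & P & q u_r + \nu & N & 0 \\
& L_i \;\; (2 \le i \le N) & 2m u_{i-1} & i & 1 \\
& Q_i \;\; (2 \le i \le N) & m^2 c_{i-2} & i & 2 \\
& f & 1 & h & 0 \\
& f' & 1 & h & \text{any}
\end{array}$
\medskip
\caption{The type $\mathcal{T}$}
\label{typeT}
\end{table}

By \eqref{count1} we have $|G_i| = |L_i| + |Q_i|$ for $2 \le i \le r$.
By \eqref{count2} we have $|P| + |L_N| + |Q_N| = d_N(n) + \nu$.

\begin{definition}
Let $\mathcal{T}^+$ be obtained from $\mathcal{T}$ by adding, for $2 \le i \le r$,
another $q u_{i-1}$ generators and $q u_{i-1}$ relations of degree $i$ and weight 0.
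We count the new relations as part of $P$.
\end{definition}

\begin{remark}
\label{elimination}
In the generic presentation of type $\mathcal{T}^+$ we can solve the new relations
for the new generators, in order of increasing degree.
Substituting the solutions preserves degrees and weights, and gives a specialization of $\mathcal{T}$.
So by Lemma \ref{generic}, a statement that the monomials of certain weights span a given component,
modulo a set of relations which includes $P$,
holds for the generic presentation of type $\mathcal{T}$
as soon as it holds for one specialization of $\mathcal{T}^+$.
\end{remark}


\section{The generic presentation}

Each proposition in this section refers to the generic presentation of type $\mathcal{T}$.
When we describe a specialization, relations which are not mentioned are set to 0.


\subsection{Case 1: large weight}

By Lemma \ref{presentation}, the algebra $R/(f')$ is defined by a specialization of $\mathcal{T}^+$,
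in which the generators of weight 1 are the elements $zy$ and $sy$.
Proposition \ref{tworelations}(ii) and Remark \ref{elimination} give the following result.

\begin{proposition}
\label{largeweight}
The algebra is spanned by the monomials of weight at most $2\lambda$.
\end{proposition}


\subsection{Case 2: weight 2}

\subsubsection{Removing the twist}

For $w \in Z^\ast$ and $0 \le i \le \ell(w)$ we write $[w,i] = z^{\ell(w)-i} w \in R^0$,
and we call $i$ the \emph{defect}.
The elements of defect at least $\lambda$ span an ideal. Let $B$ be the quotient of $R^0$ by this ideal.
By Proposition \ref{tworelations}(i), $R^0/(f)$ is a quotient of $B$.

Adjoin to $B$ free generators $y_j$, with subscripts modulo $2m$.
For $u \in U$ and $c \in C$ impose the relations
\begin{align}
y_j \cdot zu &= z \widetilde u \cdot y_{j+1} \qquad (j \ne 0), \label{move1} \\
y_0 \cdot zu &= (z{+}1) \widetilde u \cdot y_1, \label{move2} \\
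y_j \, c \, y_1 &= 0 \qquad (\text{all } j). \label{kill}
\end{align}
Relations \eqref{move1} and \eqref{move2} have the numbers and degrees prescribed for $L$,
and relations \eqref{kill} have those prescribed for $Q'$.
We claim that the part of weight 2 vanishes in large degrees.

In each degree this part is the cokernel of a matrix whose entries are polynomials in $\pi$ and the $\alpha_a$,
because the basis $[w,i]$ of $B$ does not depend on these parameters.
So it suffices to prove the claim for $\pi = 1$ and $\alpha_a = 0$, when $z$ is central.
In this case Lemma \ref{ell} gives
\begin{equation}
\label{products}
zu \cdot [w,i] = [uw,i], \quad\;
[w,i] \cdot z \widetilde u = [w \widetilde u, i], \quad\;
[w,i] \cdot \widetilde u = [w \widetilde u, i{+}1] .
\end{equation}

\subsubsection{Moving the two generators apart}

The part of weight 2 is spanned by the products $b_1 \, y_j \, b_2 \, y_k \, b_3$
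in which $b_1, b_2, b_3$ are basis elements of $B$.
Suppose that $\ell(w) \ge \lambda$ and $i < \lambda$.
By \eqref{products}, $[w,i]$ belongs to $zu \cdot B$ for some $u$,
and to $B \cdot z \widetilde{u'}$ for some $u'$.
By descending induction on $i$ it also belongs to $B \cdot (z{+}1) \widetilde{u'}$.
Hence \eqref{move1} and \eqref{move2} allow us to move $y_j$ to the left and $y_k$ to the right
until the words underlying $b_1$ and $b_3$ satisfy $\ell < \lambda$.
These words then have length less than $r\lambda$.
In large degrees we may therefore assume that $b_2 = [w,i]$ with $\ell(w) \ge (2m{+}1)\lambda$.

\subsubsection{Removing the defect}

Take $1 \le k \le 2m$ and write $w = w' \widetilde u$.
If $k > 1$ then \eqref{move1} gives
\[
[w,i] \, y_k = [w',i] \, y_{k-1} \cdot zu .
\]
If $k = 1$ and $i > 0$ then $[w,i] = [w',i{-}1] \cdot \widetilde u$, and \eqref{move2} gives
\[
[w,i] \, y_1 = [w',i{-}1] \, y_{2m} \cdot zu - [w,i{-}1] \, y_1 .
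\]
Each step lowers $2mi + k$ in every term, and lowers the value of $\ell$ on the middle word by at most 1.
After fewer than $2m\lambda$ steps we reach $i = 0$ and $k = 1$.
Now $[w,0]$ is a product of elements $zu$ followed by an admissible word $c$.
We move $y_j$ to the right across all the factors $zu$, and \eqref{kill} shows that the result is 0.

This proves the claim, and therefore also the same statement with $R^0/(f)$ in place of $B$.
Lemma \ref{presentation} and Remark \ref{elimination} now give the following result.

\begin{proposition}
\label{weight2}
In all large degrees, every monomial of weight 2 is a linear combination of
consequences of weight 2 of the relations $P$, $f$, $L$ and $Q'$.
\end{proposition}

Notice that the relations in $Q \setminus Q'$ have not been used.


\subsection{Case 3: weights 0 and 1}

For $2 \le i \le r$ fix a bijection $\sigma \mapsto g_\sigma$ from $L_i \cup Q_i$ to $G_i$.
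For $2 \le j \le N$ set
\[
G^{(j)} = \{ \, g_\sigma : \sigma \in L_i \cup Q'_i, \; j \le i \le r \, \} .
\]
Thus $G^{(N)}$ is empty.
Let $t_i$ be the number of monomials $wg$ of degree $i$ with $w \in Z^\ast$ and $g \in G^{(2)}$:
\begin{equation}
\label{ti}
t_i = 2m \sum_{l=2}^{\min(i,r)} q^{i-l} ( u_{l-1} + c_{l-2} ) \qquad (2 \le i \le N).
\end{equation}
We will need the following inequalities, which are verified in \S\ref{counting}:
\begin{align}
(2m{+}1) \, t_i &\le 2m \, u_i \qquad (2 \le i \le r), \label{ineq1} \\
t_N + \rho_N(q) &\le q u_r + \nu . \label{ineq2}
\end{align}

\begin{proposition}
\label{weight01}
Assume \eqref{ineq1} and \eqref{ineq2}. Let $2 \le j \le r$ and $k_0 \ge 1$.
In all large degrees:
\begin{enumerate}
\item[(i)]
Modulo consequences of $P$, every monomial of weight 0 is a linear combination of
monomials of weight 0 which contain a generator in $G$.
\item[(ii)]
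Modulo consequences of weight 1 of $P$ and $L_{j+1}, \dots, L_N$,
every monomial of weight 1 is a linear combination of monomials of weight 1
which have a factor of weight 0 and degree at least $k_0$ containing a generator in $G \setminus G^{(j)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{ineq2} we may specialize $P$ to the $t_N$ monomials $wg$ of degree $N$,
together with $\rho_N(q)$ relations which annihilate all long words in $Z$.
Lemma \ref{generic} gives (i).

Let $T$ be the set of monomials $wg$ of degree at most $r$ with $w \in Z^\ast$ and $g \in G^{(j)}$.
In the same specialization, a long monomial in $Z \cup G^{(j)}$ is either zero or begins with a member of $T$;
to see this, consider its first factor from $G^{(j)}$.
Now take generic $P$.
Let $E$ be the free algebra on $Z \cup G$, modulo $P$ and the monomials of degree at least $k_0$
containing a generator in $G \setminus G^{(j)}$.
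By Lemma \ref{generic} the right ideal $TE$ contains all components of large degree.
The reversed specialization shows that the same is true of the left ideal $E \widetilde T$.

Keeping this $P$ fixed, specialize $L$ to the relations
\[
y_1 \, \tau = \widetilde \tau \, y_2, \quad \dots, \quad
y_{2m-1} \, \tau = \widetilde \tau \, y_{2m}, \quad
y_{2m} \, \tau = 0, \quad
\widetilde \tau \, y_1 = 0
\qquad (\tau \in T).
\]
Every $\tau \in T$ has degree at least $j$, and at most $t_i$ of them have degree $i$.
So by \eqref{ineq1} these relations can be taken among $L_{j+1}, \dots, L_N$.
If $b \in E$ has large degree then $y_l \, b = 0$ for all $l$,
since $y_l$ can be moved to the right until its subscript reaches $2m$.
Similarly $b \, y_l = 0$.
Hence the part of weight 1 vanishes in large degrees,
and Lemma \ref{generic}, applied to the coefficients of $L$, gives (ii).
\end{proof}


\section{Finite dimensional algebras}


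\subsection{Deforming the auxiliary relations}

Assume \eqref{ineq1} and \eqref{ineq2}.
Let $K$ be the field of the generic presentation of type $\mathcal{T}$,
and let $\varepsilon$ be a new indeterminate.
For $2 \le i \le r$ replace each relation $\sigma = 0$ in $L_i \cup Q_i$ by
\begin{equation}
\label{deform}
\sigma = \varepsilon \, g_\sigma \quad ( \sigma \in Q_i \setminus Q'_i ),
\qquad\qquad
\sigma = \varepsilon^i g_\sigma \quad ( \sigma \in L_i \cup Q'_i ).
\end{equation}
Leave $P$, $L_N$, $Q_N$, $f$ and $f'$ unchanged.
Let $A$ be the resulting graded algebra over $K(\varepsilon)$.

Let $\mathcal{O}$ be the localization of $K[\varepsilon]$ at $\varepsilon = 0$.
We write $A^i_k \subseteq A$ for the $\mathcal{O}$-span of the monomials of weight $i$ and degree $k$.
These are finitely generated $\mathcal{O}$-modules.

\begin{lemma}
\label{induction}
For $2 \le j \le r$ and all large $k$:
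\begin{enumerate}
\item[(i)]
$A^1_k \subseteq \varepsilon^{j+1} A^0_k$.
\item[(ii)]
Every monomial of weight 0 and degree $k$ which contains a generator in $G \setminus G^{(j+1)}$
belongs to $\varepsilon A^0_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (i) implies (ii) for the same $j$.
A monomial of weight 2 has a factor of weight 1 with at least half its degree.
So (i) gives $A^2_k \subseteq A^1_k$ for large $k$.
By \eqref{deform}, a monomial as in (ii) belongs to
$\varepsilon^{-j} ( A^1_k + A^2_k ) \subseteq \varepsilon A^0_k$.

We prove (i) by induction on $j$.
Call a monomial \emph{exceptional} if it has the form described at the end of Proposition \ref{weight01}(ii).
We claim that for suitable $k_0$ and large $k$, the exceptional monomials of degree $k$ belong to
$\varepsilon A^1_k + \varepsilon^{j+1} A^0_k$.
For $j > 2$ this follows from statement (ii) for $j-1$.
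For $j = 2$, Proposition \ref{weight2} and \eqref{deform} give
\[
A^2_k \subseteq \varepsilon^2 ( A^1_k + A^0_k ) \qquad (k \ge k_0)
\]
for some $k_0$.
A monomial of weight 0 and degree $l \ge k_0$ containing a generator in $G \setminus G^{(2)}$
therefore belongs to $\varepsilon^{-1} A^2_l \subseteq \varepsilon ( A^1_l + A^0_l )$.
Hence an exceptional monomial of degree $k$ belongs to
\[
\varepsilon ( A^2_k + A^1_k ) \subseteq \varepsilon A^1_k + \varepsilon^3 A^0_k ,
\]
which proves the claim.

The consequences of $P$ and $L_N$ vanish in $A$.
The consequences of weight 1 and degree $k$ of $L_{j+1}, \dots, L_r$ belong to $\varepsilon^{j+1} A^0_k$.
The coefficients in Proposition \ref{weight01}(ii) belong to $K \subseteq \mathcal{O}$, so we obtain
\[
A^1_k \subseteq \varepsilon A^1_k + \varepsilon^{j+1} A^0_k .
\]
Nakayama's lemma, applied to the image of $A^1_k$ modulo $\varepsilon^{j+1} A^0_k$, gives (i).
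\end{proof}

\begin{proposition}
\label{finite}
Assume \eqref{ineq1} and \eqref{ineq2}.
There is a finite dimensional algebra over $\mathbb{F}$ with $n$ generators,
$d_N(n) + \nu$ relations of degree $N$, and two relations of degree $h$.
\end{proposition}

\begin{proof}
Proposition \ref{weight01}(i) and Lemma \ref{induction}(ii) for $j = r$
give $A^0_k \subseteq \varepsilon A^0_k$, and hence $A^0_k = 0$, for large $k$.
By Proposition \ref{largeweight} and Lemma \ref{generic}, applied at $\varepsilon = 0$,
the algebra $A$ is spanned by monomials of weight at most $2\lambda$.
If such a monomial has large degree, then it has a factor of weight 0 and large degree, and so it is zero.
Thus $A$ is finite dimensional.

Each $\sigma$ in \eqref{deform} has positive weight,
so it involves only generators of degree less than that of $g_\sigma$.
We may therefore use \eqref{deform} to eliminate all of $G$.
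This leaves $q + 2m = n$ generators of degree 1 and the relations $P$, $L_N$, $Q_N$, $f$, $f'$.
By Lemma \ref{generic} the coefficients may be taken in $\mathbb{F}$.
\end{proof}


\subsection{Counting the relations}
\label{counting}

We now fix $N$ and let $m \to \infty$.

\subsubsection{The first inequality}

From \eqref{count1} and $u_1 = 0$ we obtain
\[
u_i = \sum_{l=2}^i q^{i-l} ( 2m u_{l-1} + m^2 c_{l-2} ) \qquad (2 \le i \le r).
\]
Comparison with \eqref{ti} gives $t_i \le u_i - (m^2 {-} 2m) c_{i-2}$.
Both $u_i$ and $m^2 c_{i-2}$ are positive constant multiples of $m^i$.
Hence $\limsup t_i / u_i < 1$, and \eqref{ineq1} holds for large $m$.

\subsubsection{The second inequality}

The terms $c_{l-2}$ contribute $O(m^{N-1})$ to $t_N$.
By \eqref{count3} the other terms contribute $2m ( q^r - u_r )$. Therefore
\[
q u_r - t_N = \Big( 1 - \frac{1}{r^2} - 2 \Big( 1 - \frac1r \Big)^{r} \, \Big) d_N(n) + O(m^{N-1}) .
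\]
The coefficient of $d_N(n)$ is $1/4$ for $r = 2$ and $8/27$ for $r = 3$.
For $r \ge 4$ it exceeds $15/16 - 2/e > 1/5$.
On the other hand $q = (1 - 2/N) n$. So for large $m$ we have
\begin{equation}
\label{room}
q u_r - t_N > \tfrac15 \, d_N(n),
\qquad\qquad
d_N(q) < e^{-2} d_N(n) < \tfrac17 \, d_N(n) .
\end{equation}

Let $\theta = \limsup_{k \to \infty} \rho_N(k) / d_N(k)$, which is finite by \eqref{elementary}.
Apply Proposition \ref{finite} with $h = N$ and the least $\nu \ge 0$ satisfying \eqref{ineq2}.
By \eqref{room},
\[
\frac{\rho_N(n)}{d_N(n)} \le 1 + \max \Big( 0, \; \frac{\theta}{7} - \frac15 \Big) + o(1)
\qquad (n = Nm).
\]
Since $\rho_N$ is nondecreasing and $d_N(k{+}N)/d_N(k) \to 1$,
it follows that $\theta \le \max( 1, \, 4/5 + \theta/7 )$. This forces $\theta \le 1$.
Returning to \eqref{room}, we see that \eqref{ineq2} holds with $\nu = 0$ for all large $m$.

\subsubsection{Cubic relations}

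For $N = 3$ we have $q = m$, $u_2 = m^2$, $t_2 = 2m$ and $t_3 = 2m^2$.
By \eqref{elementary}, the two inequalities hold with $\nu = 0$ provided that
\[
2m + 1 \le m^2,
\qquad\qquad
2m^2 + \tfrac16 \, m (m{+}1)(2m{+}1) \le m^3 .
\]
Both are true for $m \ge 4$.

\medskip

Neither \eqref{ineq1} nor \eqref{ineq2} involves $h$.
Proposition \ref{finite} with $\nu = 0$, together with the Golod--Shafarevich theorem,
now yields our main result.

\begin{theorem}
\label{maintheorem}
Let $\mathbb{F}$ be an infinite field and let $N \ge 3$.
There is an integer $m_0$ with the following property.
For all $m \ge m_0$ and $h \ge N$ there is a finite dimensional graded algebra over $\mathbb{F}$
with $n = Nm$ generators of degree 1, defined by
\[
d_N(n) = (N{-}1)^{N-1} m^N
\]
relations of degree $N$ and two further relations of degree $h$.
In particular,
\[
d_N(n) + 1 \le \rho_N(n) \le d_N(n) + 2 .
\]
For $N = 3$ we may take $m_0 = 4$.
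\end{theorem}

\begin{remark}
Rounding $n$ up to a multiple of $N$ gives $\rho_N(n) = d_N(n) + O(n^{N-1})$ for all $n$.
The bounded error in Theorem \ref{maintheorem} depends on the factorization
\[
1 - nt + d_N(n) \, t^N = (1 - xt)^2 \, ( c_0 + c_1 t + \cdots + c_{r-1} t^{r-1} ),
\]
in which $x = (N{-}1)n/N$ is the size of an alphabet and so must be an integer.
\end{remark}

\begin{remark}
The two relations of degree $h$ have different tasks.
The relation $f'$ bounds the weight, and $f$ allows the deformation to start.
Our proof requires $f$ to have weight 0, so we cannot replace them by their sum.
The full converse of the Golod--Shafarevich theorem predicts that one relation is enough.
\end{remark}


\begin{thebibliography}{99}

\bibitem{Anick1982}
D. J. Anick:
Non-commutative graded algebras and their Hilbert series.
\emph{J. Algebra} 78 (1982) 120--140.

\bibitem{Anick1987}
D. J. Anick:
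Generic algebras and CW complexes.
\emph{Algebraic Topology and Algebraic K-Theory}, 247--321.
Ann. of Math. Stud. 113, Princeton University Press, 1987.

\bibitem{AV}
M. Artin, M. Van den Bergh:
Twisted homogeneous coordinate rings.
\emph{J. Algebra} 133 (1990) 249--271.

\bibitem{BE}
M. R. Bremner, H. A. Elgendy:
A new classification of algebraic identities for linear operators on associative algebras.
Preprint, arXiv, September 2021.

\bibitem{Ershov}
M. Ershov:
Golod--Shafarevich groups: a survey.
\emph{Internat. J. Algebra Comput.} 22 (2012). arXiv:1206.0490.

\bibitem{GS}
E. S. Golod, I. R. Shafarevich:
On the class field tower.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964) 261--272.

\bibitem{IS2011}
N. Iyudu, S. Shkarin:
The Golod--Shafarevich inequality for Hilbert series of quadratic algebras and the Anick conjecture.
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 141 (2011). arXiv:1007.3944.

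\bibitem{IS2012}
N. Iyudu, S. Shkarin:
Finite dimensional semigroup quadratic algebras with the minimal number of relations.
\emph{Monatsh. Math.} 168 (2012). arXiv:1104.2029.

\bibitem{KW}
A. G. Konheim, B. Weiss:
An occupancy discipline and applications.
\emph{SIAM J. Appl. Math.} 14 (1966) 1266--1274.

\bibitem{Mumford}
D. Mumford:
An analytic construction of degenerating curves over complete local rings.
\emph{Compositio Math.} 24 (1972) 129--174.

\bibitem{Smoktunowicz}
A. Smoktunowicz:
Growth, entropy and commutativity of algebras satisfying prescribed relations.
\emph{Selecta Math. (N.S.)} 20 (2014). arXiv:1307.1839.

\bibitem{Vinberg}
E. B. Vinberg:
On the theorem concerning the infinite-dimensionality of an associative algebra.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 29 (1965) 209--214.

\bibitem{Wisliceny}
J. Wisliceny:
Konstruktion nilpotenter assoziativer Algebren mit wenig Relationen.
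\emph{Math. Nachr.} 147 (1990) 75--82.

\end{thebibliography}

\end{document}
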